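\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\taut}{\mathcal{R}^*}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bev}{b_{\mathrm{ev}}}
\newcommand{\bodd}{b_{\mathrm{odd}}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\BDiff}{\operatorname{BDiff}}

\begin{document}

\title{Finite Generation of Tautological Rings of Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when the generalized Miller--Morita--Mumford classes of a closed even-dimensional manifold generate a finitely generated ring. We give two new sufficient conditions, each containing Grigoriev's theorem on highly-connected manifolds of genus $g>1$. We show that his theorem fails in genus one: the tautological ring of $S^d\times S^d$ is not finitely generated for any odd $d\geq 7$.

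We also show that, in each even dimension at least $4$, connected sum with one fixed manifold destroys finite generation for every manifold. Our results determine exactly which values of the total even and odd Betti numbers force finite generation.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed, connected, oriented smooth manifold of dimension $2d>0$, and let $\Diff M$ be its group of orientation-preserving diffeomorphisms. Cohomology has rational coefficients unless others are shown. Each class $c$ in
\[ P:=H^*(BSO_{2d})=\QQ[p_1,\ldots,p_{d-1},e] \]
determines a \emph{generalized Miller--Morita--Mumford class}, or \emph{kappa class}, $\kappa_c\in H^{\deg c-2d}(\BDiff M)$. These classes generate the \emph{tautological ring} $\taut(M)$.

Grigoriev \cite[Theorem 1.1]{Gr} proved that $\taut(M)$ is a finitely generated $\QQ$-algebra when $d$ is odd and $M$ is a $(d-1)$-connected manifold of genus $g>1$, for instance $W_g=\#_g S^d\times S^d$. Write $\bev$ and $\bodd$ for the sums of the even and of the odd Betti numbers of $M$, and $\chi=\bev-\bodd$. Randal-Williams \cite[Theorem A]{RW} extended the result to all $M$ with $\bodd=0$, and to all $M$ with $\bev=2$ and $\chi\neq0$.

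Let $r(M)$ be the rank of the bilinear form $(c,c')\mapsto\int_M c(TM)\,c'(TM)$ on $P$. Note that $r(M)\geq2$ whenever $\chi\ne0$. Our first main result is the following.

\begin{theorem}\label{thm:fg}
The ring $\taut(M)$ is finitely generated if either
\begin{enumerate}
\item[(i)] $\bev\leq r(M)+1$, or
\item[(ii)] $\chi\neq0$ and the algebra $H^*(M)$ is generated by classes of a single odd degree.
\end{enumerate}
\end{theorem}

Each condition contains Grigoriev's, and (i) contains the second condition of Randal-Williams. New examples for (i) are all manifolds with $\bev=3$, and the connected sums of $\HP^s$, $s\geq2$, with any number of products of two odd-dimensional spheres. New examples for (ii) are the products $W_{g_1}\times\cdots\times W_{g_s}$ with $d$ odd and all $g_i>1$.

Among the manifolds $W_g$, these theorems miss only $W_1$ with $d$ odd. Our second main result shows that they cannot be extended to this case.

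\begin{theorem}\label{thm:genus-one}
Let $n\geq7$ be odd and $m\in\{n,n+2\}$. Then $\taut(S^m\times S^n)$ is not finitely generated.
\end{theorem}

The torus has tautological ring $\QQ$. So, apart from $S^3\times S^3$ and $S^5\times S^5$, finite generation of $\taut(W_g)$ is now decided for all $g$ and $d$. We have not been able to decide these two cases.

\subsection{Connected sums and Betti numbers}
For $d\geq 2$, let $\Xi$ be the non-trivial linear $S^{2d-2}$-bundle over $S^2$. We write $2\Xi$ for $\Xi\#\Xi$, and similarly for other manifolds.

\begin{theorem}\label{thm:sums}
Let $N$ be any closed, connected, oriented smooth $2d$-manifold.
\begin{enumerate}
\item[(a)] If $d\geq2$ and $M=N\#2\Xi\#2(S^3\times S^{2d-3})$, then the quotient of $\taut(M)$ by its nilradical is not finitely generated.
\item[(b)] If $2d=m+n$ with $m,n$ as in Theorem~\ref{thm:genus-one}, and $M=N\#\Xi\#(S^m\times S^n)$, then $\taut(M)$ is not finitely generated.
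\end{enumerate}
Both statements remain true for the ring generated by the kappa classes in $H^*(\BDiff(M,D^{2d}))$, where the diffeomorphisms fix a disk.
\end{theorem}

For $N=\HP^s$ with $s\geq4$, the manifold in (b) has $\bev=s+3$ and $r(M)\geq s+1$. Thus the bound in Theorem~\ref{thm:fg}(i) cannot be raised. We also obtain a complete answer in terms of Betti numbers. Recall that $\bodd$ is even by Poincar\'e duality.

\begin{corollary}\label{cor:betti}
Let $a\geq2$ and let $b\geq0$ be even. The following are equivalent.
\begin{enumerate}
\item Every $M$ with $(\bev,\bodd)=(a,b)$ has a finitely generated tautological ring.
\item Either $b=0$, or $a\leq3$ and $a\neq b$.
\end{enumerate}
\end{corollary}

A weaker finiteness property needs no hypothesis: the ring $\taut(M)$ always has finite Krull dimension (Proposition~\ref{pro:krull}).

\subsection{Comparison with known results}
The first failures of finite generation are due to Randal-Williams \cite[Theorem C]{RW}. He found manifolds whose tautological ring modulo nilpotents is not finitely generated in each dimension $4k+2\geq6$, and simply-connected ones in dimensions $4k+2\geq14$. Theorem~\ref{thm:sums}(a) gives examples in every even dimension from $4$ on. They have the Euler characteristic and signature of an arbitrary $N$, and from dimension $6$ on also its fundamental group.

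For odd $d$, Galatius, Grigoriev and Randal-Williams \cite{GGRW} showed that every element of positive degree in $\taut(W_1)$ is nilpotent. They also showed that the version of this ring with a marked point is finitely generated, and that the version with a fixed disk is finite-dimensional. By Theorem~\ref{thm:genus-one}, the ring $\taut(W_1)$ itself is infinite-dimensional for $d\geq 7$. McGarry-Furriol \cite{MF} recently found classes of arbitrarily high degree in $H^*(\BDiff W_1)$, but these have odd degree and are not tautological.

\subsection{Outline of the paper}
In Section~\ref{sec:det} we prove a determinantal relation that holds for every fiber. In Section~\ref{sec:fg} we prove Theorem~\ref{thm:fg}, and in Section~\ref{sec:spheres} we prove Theorem~\ref{thm:genus-one}.

Section~\ref{sec:knots} constructs circle bundles that embed fiberwise in $\RR^4$ although arbitrarily high powers of their Euler class are non-zero. Section~\ref{sec:sums} uses these to graft bundles onto an arbitrary manifold, which gives Theorem~\ref{thm:sums} and Corollary~\ref{cor:betti}.

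\section{Definitions and the determinantal relation}\label{sec:det}

\subsection{Pushforwards and kappa classes}
Let $\pi\colon E\to B$ be a bundle with fiber $M$ and structure group $\Diff M$ over a connected CW complex. The pushforward $\pi_!\colon H^*(E)\to H^{*-2d}(B)$ is defined by the Serre spectral sequence. It is natural, $H^*(B)$-linear and compatible with composition of bundles \cite[\S5.1]{Gr}.

For $c\in P$ we also write $c$ for its value on the vertical tangent bundle $T_\pi E$, so that $\kappa_c(E)=\pi_!(c)$. If $c$ is a polynomial in Pontryagin classes and $E$ is the fiberwise boundary of an oriented bundle of compact manifolds, then $c$ extends over that bundle, and $\kappa_c(E)=0$.

Let $\pi'\colon E\times_BE\to E$ be the first projection, and let $c_{(1)},c_{(2)}$ be the pullbacks of $c$ from the two factors. The Thom class of the diagonal gives a class $\nu\in H^{2d}(E\times_BE)$, and as in \cite[\S5.4]{Gr} we have
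\begin{equation}\label{eq:diag}
\pi'_!(c_{(2)})=\pi^*\kappa_c,\qquad \pi'_!(\nu\, c_{(2)})=c,\qquad \pi'_!(\nu^2)=e .
\end{equation}

\subsection{The source of the relations}
The idea of obtaining tautological relations from the vanishing of a Schur functor is due to Randal-Williams \cite[\S2]{RW}, who used it to prove trace identities. We apply it to the intersection pairing instead.

\begin{theorem}\label{thm:det}
Let $k>\bev$, and let $x_1,\ldots,x_k,y_1,\ldots,y_k\in H^*(E)$ have even degrees. Then
\[ \det\big(\pi_!(x_iy_j)\big)^{\bodd+1}=0 . \]
\end{theorem}

\begin{proof}
Put $q=\bodd+1$ and $l=kq$. Let $\lambda$ be the rectangular partition with $k$ rows and $q$ columns, and let $\epsilon_\lambda\in\QQ[S_l]$ be its central idempotent. If a $\ZZ/2$-graded vector space $H$ has even part of dimension less than $k$ and odd part of dimension less than $q$, then $\epsilon_\lambda$ annihilates $H^{\otimes l}$, where $S_l$ acts with Koszul signs. This is the hook theorem of \cite{BR}; see also \cite[\S1]{De}.

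The group $S_l$ acts on the $l$-fold fiber product $E^l\to B$. By the hook theorem for $H=H^*(M)$, the idempotent $\epsilon_\lambda$ is zero on the $E_2$ page of the Serre spectral sequence. It is therefore zero on $H^*(E^l)$.

Let $V$ have basis $v_1,\ldots,v_k$. Since the $x_i$ have even degrees, the map
\[ V^{\otimes l}\to H^*(E^l),\qquad v_{i_1}\otimes\cdots\otimes v_{i_l}\mapsto x_{i_1}\times\cdots\times x_{i_l} \]
is $S_l$-equivariant. The group $GL(V)$ acts on
\[ w=\Big(\sum_{\sigma\in S_k}\operatorname{sgn}(\sigma)\,v_{\sigma(1)}\otimes\cdots\otimes v_{\sigma(k)}\Big)^{\otimes q} \]
by $\det^q$, so $\epsilon_\lambda w=w$ by Schur--Weyl duality. Hence $w$ maps to zero in $H^*(E^l)$. Multiply its image by $(y_1\times\cdots\times y_k)^{\times q}$ and push forward to $B$. The pushforward of a cross product is the product of the pushforwards, so the result is $\det(\pi_!(x_iy_j))^q$.
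\end{proof}

For example, suppose $\bev=2$, $\chi\neq0$ and $\pi_!(a)=\pi_!(b)=0$. The triples $(1,e,a)$ and $(1,e,b)$ give Grigoriev's relation $\pi_!(ab)^{\bodd+1}=0$.

\subsection{An application: Krull dimension}

\begin{proposition}\label{pro:krull}
For every $M$, the Krull dimension of $\taut(M)$ is at most $\binom{d+2\bev-1}{d}$.
\end{proposition}

\begin{proof}
Let $\mathfrak p$ be a prime ideal and $\Bbbk$ the fraction field of $\taut(M)/\mathfrak p$. By Theorem~\ref{thm:det}, the form $(c,c')\mapsto\kappa_{cc'}$ on $\Bbbk\otimes P$ has rank at most $\bev$. Its radical is an ideal. The quotient algebra has dimension at most $\bev$, so it has a basis of monomials of length less than $\bev$ in the $d$ generators of $P$. If the quotient is non-zero, we include $1$ in this basis.

The Gram matrix of the basis and the matrices of multiplication by the generators are rational functions of the classes $\kappa_c$ with $c$ a monomial of length less than $2\bev$. These matrices determine every kappa class in $\Bbbk$. So $\Bbbk$ is generated over $\QQ$ by $\binom{d+2\bev-1}{d}$ elements. Finally, the Krull dimension of a domain containing $\QQ$ is at most its transcendence degree.
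\end{proof}

\section{Proof of Theorem~\ref{thm:fg}}\label{sec:fg}

Let $\pi\colon E\to B=\BDiff M$ be the universal bundle and $R=\taut(M)$. Let $S\subset H^*(E)$ be the subring generated by $\pi^*R$ and the image of $P$, and let $J\subset S$ be the ideal generated by $\pi^*R^{>0}$. The following is a form of \cite[Proposition 2.1]{RW}.

\begin{lemma}\label{lem:criterion}
If every homogeneous $c\in P$ of degree greater than $2d$ has a power in $J$, then $R$ is finitely generated.
\end{lemma}

\begin{proof}
Each of the finitely many generators of $P$ has a power in $J^2$. So every $c\in P$ of sufficiently large degree maps into $J^2$. Since $\pi_!$ is $R$-linear and $\pi_!(S)\subset R$, we get $\kappa_c\in R^{>0}\cdot R^{>0}$ for all such $c$. The remaining kappa classes therefore generate $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fg}(i)]
Put $r=r(M)$. Choose homogeneous $c_1,\ldots,c_r\in P$ such that the matrix $\Gamma=\big(\int_Mc_ic_j\big)$ is invertible, and let $c$ be homogeneous of degree greater than $2d$. Apply Theorem~\ref{thm:det} to $\pi'\colon E\times_BE\to E$, taking both lists to be
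\[ (c_1)_{(2)},\ \ldots,\ (c_r)_{(2)},\ \nu,\ c_{(2)} . \]
This is allowed because $r+2>\bev$. By \eqref{eq:diag} the matrix of pushforwards has entries in $S$. Modulo $J$, it is
\[ \begin{pmatrix}\Gamma&v&0\\ v^T&e&c\\ 0&c&0\end{pmatrix},\qquad v=(c_1,\ldots,c_r)^T, \]
whose determinant is $-c^2\det\Gamma$. Hence $c^{2\bodd+2}\in J$, and Lemma~\ref{lem:criterion} applies.
\end{proof}

Part (ii) follows Grigoriev's strategy of exploiting classes of odd degree. We first change coefficients so as to remove the monodromy.

\begin{proof}[Proof of Theorem~\ref{thm:fg}(ii)]
Let $G$ be the linear algebraic group of automorphisms of the graded algebra $H^*(M)$. Through the monodromy, each algebraic representation of $G$ defines a coefficient system on $B$ and on every space over $B$. Let $\cO$ be the coordinate ring of $G$, with the regular action.

We claim that if $X$ is a space over $B$, then every $z\in H^*(X)$ that maps to zero in $H^*(X;\cO)$ is nilpotent. In characteristic zero, the category of algebraic representations of $G$ has finite cohomological dimension \cite{Ho}. So there is a resolution $0\to\QQ\to I_0\to\cdots\to I_l\to0$ in which each $I_a$ is a summand of a sum of copies of $\cO$. The class $z$ annihilates each $H^*(X;I_a)$, and the long exact sequences give $z^{l+1}=0$.

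Now consider the Serre spectral sequence of $\pi'$ with coefficients in $\cO$. The coaction of $G$ trivializes the monodromy on the algebra $H^*(M)\otimes\cO$, so the $E_2$ page is the algebra $H^*(E;\cO)\otimes H^*(M)$. The generators of $H^*(M)$ lie in its lowest positive degree, so the only differential they can support is the transgression. This vanishes because $\pi'$ has the diagonal section $s$.

It follows that $H^*(E\times_BE;\cO)$ is generated over $H^*(E;\cO)$ by finitely many classes $x_i$ of odd degree, which we may choose with $s^*x_i=0$. The kernel of $s^*$ is then the ideal generated by the $x_i$, and this ideal is nilpotent. By the claim, $(c_{(1)}-c_{(2)})^k=0$ in $H^*(E\times_BE)$ for some $k$. Multiplying by $e_{(2)}$ and applying $\pi'_!$ gives
\[ \chi\, c^k+\sum_{i=1}^k(-1)^i\binom ki\, c^{k-i}\,\pi^*\kappa_{ec^i}=0 . \]
Thus $c^k\in J$ whenever $\deg c>0$, and Lemma~\ref{lem:criterion} applies.
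\end{proof}

\section{Bundles with fiber a product of odd spheres}\label{sec:spheres}

We first construct a bundle with fiber $S^{m-2}\times S^n$ and a non-zero kappa class of small degree. We then spread it out over $\CP^K$, with $K$ arbitrarily large, by letting the two remaining fiber directions rotate.

\subsection{Cutting and pasting}
We will use the following standard additivity property.

\begin{lemma}\label{lem:cut}
Let $A,A',C,C'$ be oriented bundles of compact $2d$-manifolds over $B$ whose fiberwise boundaries are identified with one bundle $\partial$. Suppose that $A,A'$ induce one orientation on $\partial$ and $C,C'$ induce the other. Then for all $c\in P$,
\[ \kappa_c(A\cup C)+\kappa_c(A'\cup C')=\kappa_c(A\cup C')+\kappa_c(A'\cup C). \]
\end{lemma}

\begin{proof}
Let $Z$ be the union of all four bundles along $\partial$. Along $\partial$, identify each vertical tangent bundle with $\RR\oplus T_\pi\partial$, using the outward normal for $A,A'$ and the inward normal for $C,C'$. This gives an oriented vector bundle on $Z$ that restricts to the vertical tangent bundle of each of the four closed bundles.

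The fiber $Z_b$ is $2d$-dimensional. So every monodromy-invariant class in $H_{2d}(Z_b)$ defines, by the Serre spectral sequence, a natural pushforward $H^*(Z)\to H^{*-2d}(B)$, which depends linearly on the class. The fundamental classes of the four closed fibers satisfy the stated relation in $H_{2d}(Z_b)$.
\end{proof}

\subsection{A bundle over a product of two spheres}
Fix $m,n$ as in Theorem~\ref{thm:genus-one} and put
\[ u=m-2,\quad k=\lceil m/4\rceil,\quad l=\lceil n/4\rceil,\quad i=4k-u,\quad j=4l-n . \]
Then $i\in\{3,5\}$ and $j\in\{1,3\}$. The assumption $n\geq7$ gives
\begin{equation}\label{eq:ineq}
2\leq l\leq k\leq l+1,\qquad 2k<n,\qquad 2l<u,\qquad 4k<u+n .
\end{equation}
Let $\xi\in H^i(S^i)$ and $\eta\in H^j(S^j)$ be generators.

We need one deep input. Kupers and Randal-Williams \cite[Theorem A]{KRW} prove that for $2s\geq6$, the group $\pi_q(\BDiff_\partial(D^{2s}))\otimes\QQ$ vanishes if $q\leq4s-10$ and $q<2s-1$. In particular,
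\begin{equation}\label{eq:disk}
\pi_q(\BDiff_\partial(D^{2s}))\text{ is a torsion group if }2s\geq12\text{ and }2\leq q\leq7 .
\end{equation}
The commutator in the next proof is a family version of Milnor's plumbing pairing; compare \cite{ABK}.

\begin{lemma}\label{lem:core}
There is a smooth oriented bundle $\pi\colon\cF\to S^i\times S^j$ with fiber $F=S^u\times S^n$ and the following properties.
\begin{enumerate}
\item Its restriction to $*\times S^j$ is the fiberwise boundary of a bundle $X\to S^j$ with fiber $D^{u+1}\times S^n$. The interior of $X$ contains a trivial subbundle $S^j\times D^{u+n+1}$.
\item There are classes $x\in H^u(\cF)$ and $y\in H^n(\cF)$ with $\pi_!(xy)=1$, and non-zero rational numbers $\lambda,\mu$, such that
\[ p(T_\pi\cF)=1+\lambda\,\xi x+\mu\,\eta y+(\text{terms of degree}>4k). \]
\end{enumerate}
\end{lemma}

\begin{proof}
Regard each sphere $S^a$ as $\RR^a\cup\{\infty\}$, and write points of $F$ as $(v,w)$. Since $2k<n$ and $2l<u$, there are elements of $\pi_{4k-1}(SO_n)$ and $\pi_{4l-1}(SO_u)$ whose associated vector bundles have $p_k\neq0$ and $p_l\neq0$, respectively. Represent them by compactly supported smooth maps
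\[ \alpha\colon\RR^{i-1}\times\RR^u\to SO_n,\qquad \beta\colon\RR^{j-1}\times\RR^n\to SO_u, \]
supported where the second coordinate has norm less than $1$. For $s\in S^{i-1}$ and $s'\in S^{j-1}$, define diffeomorphisms of $F$ by
\[ \sigma_s(v,w)=(v,\alpha(s,v)w),\qquad \tau_{s'}(v,w)=(\beta(s',w)v,w). \]
They lie in the group $\cG$ of diffeomorphisms that fix pointwise both the wedge $W=S^u\times\{\infty\}\cup\{\infty\}\times S^n$ and the neighborhood $\{|v|,|w|\geq2\}$ of the wedge point. So they define a map $S^i\vee S^j\to B\cG$.

The obstruction to extending this map over $S^i\times S^j$ is a Whitehead product. It is represented in $\pi_{i+j-2}(\cG)$ by the commutators $[\sigma_s,\tau_{s'}]$. Both families preserve $|v|$ and $|w|$. Moreover, $\sigma_s$ is the identity where $|v|\geq1$, and $\tau_{s'}$ is the identity where $|w|\geq1$. Hence all the commutators are supported in $\{|v|,|w|\leq1\}$, and the obstruction comes from $\pi_{i+j-1}(\BDiff_\partial(D^{u+n}))$. This group is torsion by \eqref{eq:disk}.

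The obstruction is additive in $\alpha$ because $i\geq3$. After replacing $\alpha$ by a multiple, we can therefore extend the map. Let $\cF$ be the resulting bundle over $B_0=S^i\times S^j$.

The diffeomorphisms $\tau_{s'}$ extend linearly over $D^{u+1}\times S^n$, and the extensions are the identity where $|w|\geq1$. This proves (1).

For (2), note that $\cF$ contains $B_0\times W$. Over $S^i\times*$, it is a linear sphere bundle over $S^i\times S^u$, pulled back along the degree one map to $S^{4k}$ from the bundle defined by $\alpha$. Its total vertical Pontryagin class there is $1+\lambda\xi x$ with $\lambda\neq0$, where $x$ generates $H^u(S^u)$. Over $*\times S^j$ we similarly get $1+\mu\eta y$ with $\mu\ne0$. Along the wedge point, $T_\pi\cF$ is trivial over all of $B_0$.

Since $i,j,u,n$ are odd, the even cohomology of $B_0\times W$ has basis $1$, $\xi\eta$, $\xi x$, $\xi y$, $\eta x$, $\eta y$. These three restrictions therefore detect it, and
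\[ p(T_\pi\cF)|_{B_0\times W}=1+\lambda\xi x+\mu\eta y . \]
Finally, $F$ is obtained from $W$ by attaching one cell, so $H^*(\cF,B_0\times W)$ vanishes in degrees below $u+n$. Thus $x$ and $y$ extend to $\cF$, and we may normalize them so that $\pi_!(xy)=1$. Restriction to $B_0\times W$ is injective in degrees at most $4k$ by \eqref{eq:ineq}, which gives the formula.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:genus-one}}\label{sec:spin}
Fix $K$. Let $L\to\CP^K$ be the Hopf line bundle, with first Chern class $t$, Thom class $\theta$, disk bundle $D(L)$ and circle bundle $S(L)$. Let $\zeta$ generate $H^{i-2}(S^{i-2})$.

Every integral cohomology class of odd degree $i$ on a finite complex has a non-zero multiple that is pulled back from $S^i$ \cite[Chapter V]{Se}. So there is a based map
\[ \phi\colon \operatorname{Th}(L)\wedge S^{i-2}\to S^i\qquad\text{with}\qquad\phi^*\xi=\rho\,\theta\zeta,\quad\rho\neq0 . \]
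Put $B=\CP^K\times S^{i-2}\times S^j$, and pull $L$ and $X$ back to $B$. We may regard $\phi$ as a smooth map $D(L)\to S^i$ that is constant near $S(L)$ and over $\CP^K\times*\times S^j$. Together with the projection to $S^j$, it gives $\Phi\colon D(L)\to S^i\times S^j$.

The pullback $\Phi^*\cF$ is a bundle over $B$ with fiber $D^2\times F$ and fiberwise boundary $S(L)\times_B\partial X$. Define
\[ E_K=\Phi^*\cF\ \cup\ \big(S(L)\times_BX\big). \]
Over the basepoint, its fiber is $\partial(D^2\times D^{u+1}\times S^n)=S^m\times S^n$.

\begin{proposition}\label{pro:spin}
All kappa classes of $E_K$ are multiples of $\zeta\eta$. For every $a\geq0$, the class $\kappa_{p_1^ap_kp_l}(E_K)$ is a non-zero rational multiple of $t^{2a}\zeta\eta$.
\end{proposition}

\begin{proof}
Over $\CP^K\times*\times*$ the bundle is $S(L\oplus\RR^{u+1})\times S^n$. There the vertical Euler class vanishes and the vertical Pontryagin classes come from the base, so all kappa classes vanish. Kappa classes have even degree, and $H^{\mathrm{ev}}(B)$ is free over $H^*(\CP^K)$ on $1$ and $\zeta\eta$. This proves the first statement.

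For the second, let $c=p_1^ap_kp_l$. Apply Lemma~\ref{lem:cut} with
\[ A=\Phi^*\cF,\qquad C=S(L)\times_BX,\qquad A'=D(L)\times_B\partial X, \]
and with $C'$ equal to $A'$ with the opposite orientation. Both $A'\cup C$ and $A'\cup C'$ are fiberwise boundaries, so $\kappa_c(E_K)=\kappa_c(A\cup C')$.

Now $A\cup C'=\hat\Phi^*\cF$, where $\hat\Phi\colon S(L\oplus\RR)\to S^i\times S^j$ extends $\Phi$ with constant first coordinate on the second hemisphere. As a bundle over $B$, it has total vertical Pontryagin class $(1+t^2)\,p(T_\pi\cF)$, where we omit pullbacks from the notation. By Lemma~\ref{lem:core} and \eqref{eq:ineq}, we have $p_1=t^2$ and
\[ \begin{cases} p_k=p_l=\lambda\xi x+\mu\eta y&\text{if }k=l,\\ p_k=\lambda\xi x+\mu t^2\eta y,\quad p_l=\mu\eta y&\text{if }k=l+1.\end{cases} \]
In either case, $c$ is a non-zero rational multiple of $t^{2a}\xi\eta xy$. Pushing forward to $S(L\oplus\RR)$ removes $xy$. Since $\xi$ pulls back to $\rho\,\theta\zeta$, pushing forward to $B$ leaves a non-zero multiple of $t^{2a}\zeta\eta$.
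\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:genus-one}]
Since $(\zeta\eta)^2=0$, any product of two tautological classes of positive degree vanishes on $E_K$. The class $\kappa_{p_1^ap_kp_l}$ does not vanish on $E_K$ when $K\geq2a$. So it is indecomposable in $\taut(S^m\times S^n)$ for every $a$. A finitely generated graded algebra has indecomposable elements in only finitely many degrees.
\end{proof}

\section{Families of knots}\label{sec:knots}

In this section, $L$ is the Hopf bundle over $\CP^{5K}$ and $t=c_1(L)$.

\begin{proposition}\label{pro:knots}
For every $K\geq1$ there are a closed connected submanifold $U\subset\CP^{5K}$ with $t^K|_U\neq0$, and a smooth map $f\colon S(L)|_U\to\RR^4$ that embeds every fiber.
\end{proposition}

We start with a generic $f$, and find $U$ as the zero set of a section that is non-zero wherever $f$ fails to embed the fiber. The section comes from the convex geometry of the trigonometric moment curve, which is used for related Borsuk--Ulam theorems in \cite{ABF}. The dimension count is modeled on Vassiliev's simplicial resolution of the discriminant \cite{Va}.

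\begin{proof}
Write $Q=S(L)$. Let $V=L\oplus L^{\otimes2}\oplus\cdots\oplus L^{\otimes4K}$, a bundle of real rank $8K$ with Euler class $(4K)!\,t^{4K}$. We will choose smooth maps $f\colon Q\to\RR^4$ and $h\colon Q\to\RR$, and a smooth map $\psi\colon Q\to V$ over $\CP^{5K}$. Let $f'$ denote the derivative of $f$ along the fibers.

Let $\Sigma\subset Q$ consist of the points $z$ such that either $f'(z)=0$, or there is a point $y\neq z$ in the same fiber with $f(y)=f(z)$ and $h(y)\leq h(z)$. This set is closed, because $f'$ vanishes at any point where such pairs $(y,z)$ collide. Let $\Sigma_b$ be its intersection with the fiber over $b$. If $\Sigma_b$ is empty, then $f$ embeds that fiber.

\emph{Step 1: we can choose $f,h,\psi$ so that, for every $b$, the convex hull of $\psi(\Sigma_b)$ does not contain $0$.} We must exclude relations
\begin{equation}\label{eq:convex}
\sum_{a=1}^k w_a\psi(z_a)=0,\qquad w_a>0,\quad\sum_{a=1}^k w_a=1,
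\end{equation}
with distinct $z_1,\ldots,z_k\in\Sigma_b$.

For $\psi_0(z)=(z,z^{\otimes2},\ldots,z^{\otimes4K})$, the Vandermonde determinant excludes such a relation among any $k\leq4K$ points of a fiber. By compactness, the same holds for all $\psi$ in a $C^0$-neighborhood of $\psi_0$.

Suppose then that $k>4K$. Divide the $z_a$ into groups according to the value of $f$. In a group of size $s$, let $z$ be a point that minimizes $h$. Since $z\in\Sigma$, one of the following holds.
\begin{itemize}
\item We have $f'(z)=0$. The group consists of $s$ points subject to $4(s-1)+4$ equations.
\item There is a point $y$ of the fiber, outside the group, with $f(y)=f(z)$. Adding it gives $s+1$ points subject to $4s$ equations.
\item Another point of the group has the same value of $h$ as $z$. Then we have $s\geq2$ points subject to $4(s-1)+1$ equations.
\end{itemize}
The number of equations exceeds the number of points by $3s$, $3s-1$ or $3s-3$, respectively. In each case the excess is at least $3s/2$. The added points are distinct from each other and from all the $z_a$, as the groups have different values of $f$.

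The relation \eqref{eq:convex} imposes $8K$ more equations. The remaining parameters are the $k-1$ free weights and the $10K$ coordinates of $b$. In total, the equations outnumber the parameters by at least
\[ \tfrac32k+8K-(k-1)-10K=\tfrac12k-2K+1>0 . \]
The equations are independent conditions on the $1$-jets of $(f,h,\psi)$ at distinct points, and there are countably many combinatorial types of configuration. By multijet transversality \cite[Chapter II]{GG}, with the weights as extra parameters, none of them occurs for a residual set of triples $(f,h,\psi)$. We choose such a triple with $\psi$ close to $\psi_0$.

\emph{Step 2: construction of $U$.} Give $V$ a Euclidean metric. For each $b$, the convex hull of $\psi(\Sigma_b)$ is compact and misses $0$. So some $g\in V_b$ satisfies
\[ \langle g,\psi(z)\rangle>0\quad\text{for all }z\in\Sigma_b . \]
Since $\Sigma$ is compact, any local extension of $g$ has this property near $b$. The condition is convex in $g$, so a partition of unity gives a smooth section $g$ of $V$ that satisfies it at every $b$. The condition is also open, so we may take $g$ transverse to the zero section.

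The zero set of $g$ is a closed oriented $2K$-manifold, over which $\Sigma$ is empty. It is Poincar\'e dual to $(4K)!\,t^{4K}$, so $t^K$ is non-zero on one of its components. We take $U$ to be that component.
\end{proof}

Identify $\RR^4$ with the quaternions. The vectors $\mathbf if',\mathbf jf',\mathbf kf'$ frame the normal bundles of our knots. For $2d\geq4$, adding the standard basis of $\RR^{2d-4}$ therefore gives a fiberwise embedding
\begin{equation}\label{eq:tube}
S(L)|_U\times D^{2d-1}\hookrightarrow U\times\RR^{2d}.
\end{equation}
On each fiber, the loop in $GL_{2d}(\RR)$ formed by the tangent vector and the normal framing factors through $\RR^4\setminus\{0\}$. It is therefore null-homotopic.

\section{Connected sums}\label{sec:sums}

\subsection{Grafting along a circle}
Let $d\geq2$. Let $B$ be a connected manifold with a map to $U$, and write $L$ also for the pullback of $L$ to $B$. Let $Y$ be a compact, connected, oriented $(2d-1)$-manifold with non-empty boundary, and let $M'=\partial(D^2\times Y)$. A disk in the interior of $Y$ determines an embedding $S^1\times D^{2d-1}\subset M'$.

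\begin{lemma}\label{lem:graft}
Let $E\to B$ be a bundle with fiber $M$ that contains a trivial subbundle $B\times D^{2d}$. Let $E'\to B$ be a bundle with fiber $M'$ that contains $S(L)\times D^{2d-1}$, embedded as above over some point of $B$. Then there is a bundle $E''\to B$ with fiber $M\#\Xi\#M'$ that contains a trivial subbundle $B\times D^{2d}$ and satisfies
\[ \kappa_c(E'')=\kappa_c(E)+\kappa_c(E')\qquad\text{for all }c\in P. \]
\end{lemma}

\begin{proof}
Use \eqref{eq:tube} to embed $S(L)\times D^{2d-1}$ in one half of $B\times D^{2d}\subset E$. After a reflection if necessary, this copy and the copy in $E'$ have opposite orientations. Remove the interiors of both copies and glue the resulting boundaries to obtain $E''$. The other half of the disk survives in $E''$.

By Lemma~\ref{lem:cut},
\[ \kappa_c(E)+\kappa_c(E')=\kappa_c(E'')+\kappa_c(S(L)\times S^{2d-1}). \]
The last term vanishes, since that bundle has trivial vertical tangent bundle.

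It remains to identify the fiber. Moving the disk close to $\partial Y$ shows that the complement of the open tube in $M'$ is $M'\#(D^2\times S^{2d-2})$. So the fiber is the connected sum of $M'$ with the result of surgery on a framed circle inside a disk in $M$. This circle is unknotted because $2d\geq4$, and it has two framings up to homotopy. The one that extends over a spanning disk gives the non-trivial loop in $GL_{2d}(\RR)$, and surgery on it yields $M\#(S^2\times S^{2d-2})$. Ours is the other one, so the surgery yields $M\#\Xi$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:sums} and Corollary~\ref{cor:betti}}
All the bundles below contain a trivial disk bundle, so the arguments also prove the statements with a fixed disk.

\begin{proof}[Proof of Theorem~\ref{thm:sums}(a)]
Let $B=U\times U$. Let $L_1,L_2$ be the two pullbacks of $L$, with Chern classes $t_1,t_2$. Put $Y_1=D^{2d-1}$, and let $Y_2$ be the boundary connected sum of two copies of $D^2\times S^{2d-3}$.

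Consider the bundles $E_s=\partial(D(L_s)\times Y_s)$ for $s=1,2$, which are of the kind used in \cite[\S4]{GGRW}. Their fibers are $S^{2d}$ and $2(S^3\times S^{2d-3})$, with Euler characteristics $2$ and $-2$. Since $Y_s$ is parallelizable, $T_\pi E_s$ is stably isomorphic to the pullback of $L_s$. So $p_1=t_s^2$, and all higher Pontryagin classes vanish, including $p_d=e^2$.

Starting from the trivial bundle $B\times N$, apply Lemma~\ref{lem:graft} first with $E_1$ and then with $E_2$. The result has fiber $M$ and satisfies
\[ \kappa_{ep_1^a}=2\big(t_1^{2a}-t_2^{2a}\big)\qquad(a\geq1). \]
The kappa classes of all other monomials of degree greater than $2d$ vanish on it.

The map $\QQ[t_1,t_2]\to H^*(U\times U)$ is injective in degrees at most $2K$, and $K$ is arbitrary. So these formulas respect all relations in $\taut(M)$. With $x=t_1^2$ and $y=t_2^2$, they define a surjection
\[ \taut(M)\to\Lambda:=\QQ[\,x^a-y^a\mid a\geq1\,]\subset\QQ[x,y] . \]
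It kills the nilradical, since $\Lambda$ is a domain.

The algebra $\Lambda$ of supersymmetric polynomials (compare \cite{St}) is not finitely generated. Indeed, its decomposable elements are divisible by $(x-y)^2$, whereas no $x^a-y^a$ is.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sums}(b)]
Restrict the bundle $E_{5K}$ of Section~\ref{sec:spin} to $B=U\times S^{i-2}\times S^j$. By Lemma~\ref{lem:core}(1), it satisfies the hypothesis on $E'$ in Lemma~\ref{lem:graft}, with $Y=D^{u+1}\times S^n$. Grafting it onto $B\times N$ gives a bundle with fiber $M$ and the same kappa classes in positive degrees.

By Proposition~\ref{pro:spin}, all products of such classes vanish, while $\kappa_{p_1^ap_kp_l}\neq0$ if $2a\leq K$. Since $K$ is arbitrary, $\taut(M)$ has indecomposable elements of arbitrarily high degree.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:betti}]
If $b=0$, finite generation is \cite[Theorem A]{RW}. If $a\leq3$ and $a\neq b$, then $\chi\neq0$. Hence $r(M)\geq2$, and Theorem~\ref{thm:fg}(i) applies.

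Since $b$ is even, the remaining pairs are $(2,2)$ and those with $a\geq4$ and $b\geq2$. For the first, take $S^7\times S^7$ and use Theorem~\ref{thm:genus-one}. For the others, let $N$ be the connected sum of $S^{16}$, $a-4$ copies of the Cayley projective plane, and $(b-2)/2$ copies of $S^9\times S^7$. Then $N\#\Xi\#(S^9\times S^7)$ has $(\bev,\bodd)=(a,b)$, and Theorem~\ref{thm:sums}(b) applies.
\end{proof}

\end{document}
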